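\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}

\title{Identifying Dynamic Treatment Effects in Event Studies\\ without Parallel Trends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Event studies assume parallel trends after treatment and defend the assumption with coefficients from before treatment. We show that staggered timing itself links the two. Let $H$ be the entropy of the adoption date, and let $I$ be its mutual information with a bounded but otherwise arbitrary time-varying confounder. When $(I+1)/H$ is small, the biases of the post-treatment coefficients have nearly the same distribution as the pre-treatment coefficients, with horizons weighted on a logarithmic scale. The whole array of cohort-specific dynamic effects can then be recovered with mean squared error of order $(I+1)/H$, and no method or weighting attains a better rate. Any fixed bound on hidden bias in the adoption hazard keeps $I$ bounded. Almost all effects are then identified as $H$ grows, without parallel trends, stationarity or a factor structure. We also determine which averages over horizons can be identified in this way.
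\end{abstract}

\section{Introduction}

Heterogeneous treatment effects are no longer an obstacle in event studies. Following Sun and Abraham (2021) and Callaway and Sant'Anna (2021), a researcher can estimate one coefficient for each cohort and period:
\begin{equation}\label{eq:reg}
Y_{i,t}=\alpha_i+\lambda_t+\sum_{e\neq\infty}\sum_{s\neq e-1}\delta_{e,s}\one\{E_i=e,\ t=s\}+\epsilon_{i,t},
\end{equation}
where $E_i$ is the date at which unit $i$ adopts the treatment. Under parallel trends and no anticipation, the lags ($s\ge e$) are causal effects. The leads ($s<e$) are used to check these assumptions. The remaining difficulty is that the leads describe periods before treatment, while parallel trends is needed afterwards. Existing methods bridge this gap by restricting how untreated outcomes evolve, for example through stationarity, a factor structure, or an assumed relation between earlier and later violations.

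Our first goal is to show that a staggered design can bridge the gap with no such restriction. We let an unobserved confounder add an arbitrary path, with range at most $M$, to each unit's untreated outcomes. We measure selection by the mutual information $I$ between the confounder and the adoption date, and compare it with the entropy $H$ of that date. The ratio $I/H$ is the share of the variation in timing that the confounder explains. In standard models of selection $I$ stays bounded, while $H$ grows as adoption spreads over more dates.

Proposition \ref{prop:reflect} shows that when $(I+1)/H$ is small, \emph{the unobserved biases of the lags have nearly the same distribution as the observed leads}. We call this property reflection. The distribution is taken over cohorts and horizons, with each doubling of the horizon receiving about the same weight. Flat leads therefore imply that almost all lags are nearly unbiased. Leads that are not flat give correctly calibrated intervals around the lags.

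Our second goal is to remove the bias and to establish how far this is possible. Suppose $I\le\kappa$ with $\kappa\ge1$, and leave treatment effects unrestricted. For every distribution of adoption dates, Propositions \ref{prop:surface} and \ref{prop:minimax} show that in the population
\[
\text{minimax mean squared error for the array of effects}\ \asymp\ M^2\min\{1,\kappa/H\}.
\]
Thus the array is identified in the limit if and only if $\kappa/H\to0$. For the average effect we obtain the exact leading constant as $\kappa$ grows. For bounded outcomes, the g-formula attains the optimal rate even when sequential unconfoundedness, its usual justification, is false.

These results have definite limits, which we also characterize. The entropy grows at most logarithmically with the number of dates, so convergence is slow. Each unit of information can conceal a bias over one doubling of the horizon (Proposition \ref{prop:octave}). Consequently staggering identifies neither the effect on impact nor the unweighted average over all treated periods. It does identify the long-run effect whenever effects settle down.

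Section \ref{sec:design} sets up the design. Section \ref{sec:coef} interprets the coefficients of (\ref{eq:reg}), Section \ref{sec:est} develops estimators, and Section \ref{sec:limits} gives the matching lower bounds. Section \ref{sec:concl} concludes. Proofs are in the Appendix.

\subsection{Related Literature}

Our first contribution is to derive a relation between pre-trends and post-treatment bias of the kind that earlier work assumes. Manski and Pepper (2018) and Rambachan and Roth (2023) postulate bounds on later violations in terms of earlier ones. Wang, Sant'Anna, Chernozhukov and Cinelli (2026) use pre-trends as a benchmark for omitted variable bias. Closest in purpose are Chernozhukov, W\"uthrich and Zhu (2021) and de Chaisemartin (2026), who use pre-treatment errors as a reference distribution and assume that this distribution is stable over time. We prove that the two distributions agree on average over cohorts and horizons.

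Our second contribution is identification under unobserved confounders that vary across both units and periods. Ghanem, Sant'Anna and W\"uthrich (2022) show how strongly parallel trends restricts selection. The nonparametric alternatives of Athey and Imbens (2025), Ishimaru (2026) and Zhang (2026) take the unit-level latent confounder to be time invariant, and add conditions under which outcome histories reveal it. When those conditions hold, they reach effects that we do not. Chen (2023) allows adversarial outcomes and bounds the regret of one-step-ahead synthetic control predictions. Abbring and van den Berg (2003) identify effects from timing within a mixed proportional hazard model. Alexopoulos (2026) studies an operator-norm bias correction, in the spirit of Armstrong, Weidner and Zeleneev (2022), that is active exactly when adoption dates differ. Jin, Ren and Zhou (2022) and Breunig (2026) measure confounding by divergences and by mutual information. To our knowledge, neither reflection nor the $I/H$ rate has appeared before.

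The proofs build on known tools. The kernel $1/(t-e)$ and its logarithmic rate appear in Kwapie\'n and Pe{\l}czy\'nski (1970) and in the analysis of the greater-than function by Srinivasan and Yehudayoff (2023); see also Braverman and Weinstein (2016). Shields (1983) proves a Hardy inequality for triangular trace class matrices. It implies a version of (\ref{eq:flat}) below for bounded factor models. A qualitative ancestor of reflection is the stability property of Krivine and Maurey (1981). Drucker (2013) and Qiao and Valiant (2019) show that an arbitrary bounded sequence can be predicted at a random time and scale chosen by the forecaster. Here the time is selected on the sequence itself, including its future. We handle this by combining the exponential integrability of conjugate functions (Zygmund, 1959) with the change of measure that Russo and Zou (2016) use to bound selection bias.

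\section{Staggered adoption design}\label{sec:design}

Periods are $t=0,\dots,T$. Dropping the unit index, let $E\in\{1,\dots,T,\infty\}$ be the adoption date and let $p_e=\Pr\{E=e\}$, with $0<p_\infty<1$. If every unit is eventually treated, we relabel the last cohort as $\infty$ and end the panel just before it adopts. The observed outcome is $Y_t$, the untreated potential outcome is $Y_t^\infty$, and $Y^\infty=(Y_0^\infty,\dots,Y_T^\infty)$. Logarithms are natural, and $C$ denotes absolute constants. The entropy of the adoption date is $H=\sum_e p_e\log(1/p_e)$. The design has \emph{equal shares} if $p_e=1/(T+1)$ for every $e$.

\subsection{Defining the effects and the coefficients}

A \emph{cell} is a pair $(e,t)$ with $e\le T$ and $p_e>0$. It is a lag if $t\ge e$ and a lead if $t<e$. The cohort-specific effect at horizon $\ell=t-e$ is
\[
\tau_{e,t}=\E[Y_t-Y_t^\infty\mid E=e],
\]
which Sun and Abraham (2021) denote by $CATT_{e,\ell}$. The population coefficients of (\ref{eq:reg}) are
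\[
\delta_{e,t}=\E[Y_t-Y_{e-1}\mid E=e]-\E[Y_t-Y_{e-1}\mid E=\infty].
\]
Let $B_{e,t}$ be the same expression with $Y^\infty$ in place of $Y$. It is the violation of parallel trends in cell $(e,t)$.

\subsection{Identifying assumptions}

\begin{assumption}[No anticipation]\label{as:na}
$Y_t=Y_t^\infty$ whenever $t<E$.
\end{assumption}

Under this assumption $\delta=B$ on the leads and $\delta=\tau+B$ on the lags.

\begin{assumption}[Bounded confounder]\label{as:conf}
There are constants $\alpha_e$ and $\lambda_t$, a random element $U$, and measurable functions $m_0,\dots,m_T$ with values in $[0,M]$ such that
\[
\E[Y_t^\infty\mid E=e]=\alpha_e+\lambda_t+\E[m_t(U)\mid E=e]\qquad\text{for all }e\text{ and }t.
\]
We write $I=I(E;U)$ for the mutual information between $E$ and $U$.
\end{assumption}

Parallel trends is the case of constant $U$. In general $U$ may have any dimension, and the functions $m_t$ need not be related across periods. Fixed effects and mean-zero noise may be unbounded. If $Y_t^\infty\in[0,M]$, the assumption holds automatically with $U=Y^\infty$. Its content then lies entirely in the value of $I$, which is always between $0$ and $H$.

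\subsection{Relevance for common models of selection}\label{sec:examples}

The following models give bounds on $I$ that do not depend on $T$. Appendix \ref{app:examples} verifies them.

\textbf{Bounded hidden bias.} Suppose the odds of the hazard $\Pr\{E=t\mid E\ge t,U\}$ are always within a factor $\Gamma$ of a finite reference value that depends only on $t$. This covers Rosenbaum's sensitivity model for risk sets (Li, Propert and Rosenbaum, 2001). Then $I\le\Gamma-1+\log\Gamma$. Since $U$ may contain all of $Y^\infty$, units may select on permanent traits, past shocks and foreseen future shocks at once.

\textbf{Latent groups.} If $U$ takes $G$ values, then $I\le\log G$, whatever the selection rule and the group-specific paths.

\textbf{Factor models.} Suppose $\E[Y_t^\infty\mid E=e]=\alpha_e+\lambda_t+\varphi_e'f_t$, with $\|\varphi_e\|_2\|f_t\|_2\le L$ for all $e$ and $t$. Then Assumption \ref{as:conf} holds with $M=4L$ and $I\le\log2$. The number of factors, their dynamics and the selection on loadings are unrestricted.

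The leading case with large $I$ is a permanent shock that itself triggers adoption. Such a shock reveals the date, so that $I=H$.

\section{Coefficients from the interacted regression}\label{sec:coef}

\subsection{Weighting leads and lags}

Our weights depend only on the cohort shares. Place consecutive intervals $J_1,\dots,J_T$ of lengths $p_1,\dots,p_T$ in $[0,1]$, starting at $0$, and let $c_e$ be the midpoint of $J_e$.

\begin{defn}\label{def:w}
For $e\le T$ with $p_e>0$, let $g_{e,0}=g_{e,T+1}=0$ and
\[
g_{e,s}=\frac1{p_e}\int_{J_e}\log\frac1{|u-c_s|}\,du\quad(1\le s\le T),\qquad k_{e,t}=g_{e,t}-g_{e,t+1}\quad(0\le t\le T).
\]
Let $\Lambda=\sum_{e\le T}p_e\{1+\log(2/p_e)\}$. The \emph{harmonic weight} of cell $(e,t)$ is $p_e|k_{e,t}|/\Lambda$. We write $q^+$ for these weights on the lags and $q^-$ for them on the leads.
\end{defn}

By Lemma \ref{lem:w}, $q^+$ and $q^-$ are probability distributions with the same cohort marginals, and $H\le\Lambda\le H+1+\log2$. With equal shares, $k_{e,t}$ behaves like $1/(t-e)$ away from the adoption date and the ends of the panel. For an array $A$, let $\langle A\rangle_\pm$ be its mean under $q^\pm$ and let $\|A\|_\pm^2=\langle A^2\rangle_\pm$. Our bounds are stated in terms of
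\[
\rho=\frac{I+3}{\Lambda}\le\frac{I+3}{H}.
\]

In a sample of $N$ units we condition on the adoption dates. We then take $p_e=N_e/N$ to be the sample shares and compute $H$ and $I$ with them. Sampling error in the estimates $\hat\delta$ from (\ref{eq:reg}) enters through
\[
V=\E\|\hat\delta-\delta\|_+^2+\E\|\hat\delta-\delta\|_-^2 .
\]
If units are independent and $\mathrm{Var}(Y_t-Y_s\mid E)\le\sigma^2$, then $V\le2\sigma^2\{T(1+\log2N)/(N\Lambda)+1/N_\infty\}$. In the population $V=0$.

\subsection{Interpreting the coefficients without parallel trends}

\begin{prop}[Reflection]\label{prop:reflect}
Under Assumptions \ref{as:na} and \ref{as:conf}, the biases $\delta-\tau$ of the lags and the values $\delta$ of the leads satisfy the following.
\begin{enumerate}
\item[(a)] $\bigl|\,\|\delta-\tau\|_+^2-\|\delta\|_-^2\,\bigr|\le12M^2\rho$.
\item[(b)] For every interval $S$ and every $\varepsilon\in(0,M]$, with $S^\varepsilon=S+[-\varepsilon,\varepsilon]$,
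\begin{align*}
q^-\{\delta\in S\}&\le q^+\{\delta-\tau\in S^\varepsilon\}+CM^2\rho/\varepsilon^2,\\
q^+\{\delta-\tau\in S\}&\le q^-\{\delta\in S^\varepsilon\}+CM^2\rho/\varepsilon^2.
\end{align*}
\end{enumerate}
\end{prop}

The bounds hold for every $T$ and every distribution of cohorts. They do not require the never-treated units to be a valid control group. They concern the distribution across cells and do not say which cells are biased.

For example, take equal shares and suppose all leads are zero. Let $\nu_\ell$ be the average of $\tau_{e,e+\ell}$ across cohorts. Let $\nu_\ell^{IW}$ be the corresponding average of $\delta_{e,e+\ell}$, which is the limit of the interaction-weighted estimator of Sun and Abraham (2021). Part (a), Lemma \ref{lem:w}(c) and Jensen's inequality give
\begin{equation}\label{eq:flat}
\sum_{0\le\ell\le(T-1)/2}\frac{(\nu_\ell^{IW}-\nu_\ell)^2}{\ell+1}\le24M^2(I+3).
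\end{equation}
The right side does not involve $T$, while the harmonic series diverges. In a long panel, a confounder with bounded information cannot both leave the leads flat and imitate a permanent effect.

\subsection{Intuition for reflection}

Fix an untreated path $y\in[0,1]^{T+1}$ and consider the before-after contrast $\sum_tk_{e,t}y_t$ at each possible date $e$. With equal shares, a permanent unit step at $e$ makes this contrast about $\log T$. The contrast is a discrete Hilbert transform of $y$. Whatever the path, it can exceed $x$ on at most a share of dates of roughly $\exp(-x)$. A confounder needs about $x$ units of information to steer adoption toward those dates. It can therefore imitate a step of size about $I/H$ at most.

This argument controls the mean bias. To control more, draw two units independently from the same cohort. The product of their confounding paths is again a bounded path. It carries information at most $2I$, and its mean is the square of the original mean. The same argument thus applies to squared biases. Longer products control the characteristic function, and hence the distribution.

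\subsection{Validity of intervals based on pre-period coefficients}

For a nominal level $\beta\in(0,1)$, let $\hat r$ be the smallest $r$ with $q^-\{|\hat\delta|\le r\}\ge\beta$.

\begin{prop}\label{prop:cover}
Under Assumptions \ref{as:na} and \ref{as:conf}, for every $\varepsilon\in(0,M]$,
\begin{align*}
\E\,q^+\{|\hat\delta-\tau|\le\hat r+3\varepsilon\}&\ge\beta-(CM^2\rho+V)/\varepsilon^2,\\
\E\,q^+\{|\hat\delta-\tau|<\hat r-3\varepsilon\}&\le\beta+(CM^2\rho+V)/\varepsilon^2.
\end{align*}
\end{prop}

As $\rho$ and $V$ tend to zero, the intervals $\hat\delta_{e,t}\pm\hat r$ need only an arbitrarily small enlargement to cover a share $\beta$ of the effects. An appreciably smaller radius covers at most that share. The radius $\hat r$ involves neither $M$ nor $I$.

\section{Alternative estimation method}\label{sec:est}

\subsection{Lead-corrected estimator for the average effect}

To estimate the convex average $\theta=\langle\tau\rangle_+$, we subtract the average lead from the average lag:
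\[
\hat\theta=\langle\hat\delta\rangle_+-\langle\hat\delta\rangle_- .
\]

\begin{prop}\label{prop:avg}
Under Assumptions \ref{as:na} and \ref{as:conf},
\[
\E|\hat\theta-\theta|\le M\,\frac{I+\log(I+2)+11}{\Lambda}+\sqrt{2V}.
\]
Without Assumption \ref{as:na}, the same bound holds for the target $\langle\tau\rangle_+-\langle\tau\rangle_-$.
\end{prop}

With equal shares, any fixed window around adoption has vanishing weight as $T\to\infty$. Suppose effects are bounded and $\tau_{e,e+\ell}$ converges to a cohort-specific limit as $\ell\to\infty$, uniformly in $e$ and $T$. If $\rho$ and $V$ tend to zero, then $\hat\theta$ is consistent for the average of these long-run effects. Anticipation within a fixed window does not change this conclusion.

\subsection{Minimum-information estimator for the array of effects}

Let $\pi$ assign to each cohort, including $\infty$, a distribution $\pi(\cdot\mid e)$ over paths $y\in\{0,M\}^{T+1}$. Let $I(\pi)$ be the mutual information of the joint law $p_e\pi(y\mid e)$. Let $B^\pi$ be the array $B$ that results when $Y^\infty$ has these conditional laws.

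\textbf{Step 1.} Estimate $\hat\delta$ from (\ref{eq:reg}).

\textbf{Step 2.} Find a confounder that fits the leads and uses little information:
\[
\hat\pi\in\arg\min_\pi\ \|\hat\delta-B^\pi\|_-^2+M^2I(\pi)/\Lambda .
\]

\textbf{Step 3.} Remove its implied bias from the lags: $\hat\tau=\hat\delta-B^{\hat\pi}$.

\begin{prop}\label{prop:surface}
Under Assumptions \ref{as:na} and \ref{as:conf},
\[
\E\|\hat\tau-\tau\|_+^2\le200M^2\rho+100V .
\]
\end{prop}

The estimator does not require knowledge of $I$. In each model of Section \ref{sec:examples}, with fixed parameters, the share of effects that it misses by more than any fixed amount vanishes as $H\to\infty$ and $V\to0$. Step 2 is a convex program, but its dimension is exponential in $T$. We next give an explicit identification formula and a tractable estimator.

\subsection{The g-formula and synthetic control}

Let $G_s(\cdot\mid y_0,\dots,y_{s-1})$ be any version of the law of $Y_s$ given its history and $E>s$. The g-formula of Robins (1986) keeps each unit's outcomes before adoption. It then draws the remaining outcomes successively from $G_E,G_{E+1},\dots,G_T$. Call the resulting path $Y^*$. Its law is determined by the observed data and the chosen versions.

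\begin{prop}\label{prop:g}
Suppose only that Assumption \ref{as:na} holds. For measurable $f$ with values in $[0,M]$, let $A_{e,t}=\E[f(Y_t^*)-f(Y_t^\infty)\mid E=e]$. Then
\[
\|A\|_+^2\le24M^2\{I(E;Y^\infty)+3\}/\Lambda .
\]
\end{prop}

The outcomes themselves may be unbounded here. Taking $f$ to be the indicator of a half-line recovers the counterfactual distribution functions, so the result does not depend on the scale on which outcomes are measured.

For the tractable estimator, index the never-treated units by $j=1,\dots,n$ and let $\bar Y_{e,t}$ be the sample mean of cohort $e$. For each cohort, choose a probability vector $\hat\omega_e$ to minimize
\begin{equation}\label{eq:sc}
\sum_{t<e}|k_{e,t}|\Bigl(\bar Y_{e,t}-\sum_j\omega_jY_{j,t}\Bigr)^2+M^2\sum_j\omega_j\log(n\omega_j),
\end{equation}
and set $\tilde\tau_{e,t}=\bar Y_{e,t}-\sum_j\hat\omega_{e,j}Y_{j,t}$. This is a synthetic control (Abadie, Diamond and Hainmueller, 2010) with an entropy penalty (Hainmueller, 2012) and harmonic time weights. It is a convex program in $n$ variables.

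Let $Q_e$ be the law of $U$ given $E=e$, and let $K=\sum_ep_e\KL(Q_e\|Q_\infty)$, where $\KL$ is the Kullback--Leibler divergence. If $\Pr\{E=\infty\mid U\}\ge c>0$, then $K\le I+\log(1/c)$.

\begin{prop}\label{prop:sc}
Suppose Assumption \ref{as:na} holds, $Y_t$ and $Y_t^\infty$ lie in $[0,M]$, and $\E[Y_t^\infty\mid E,U]=m_t(U)$, as is always true for $U=Y^\infty$. If units are independent and $n\ge\max\{2,\sqrt N\}$, then
\[
\E\|\tilde\tau-\tau\|_+^2\le CM^2\,\frac{K+1+T\log(2N)/N}{\Lambda}.
\]
\end{prop}

\section{Limits of identification}\label{sec:limits}

Fix the shares and $M$. Let $\mathcal P(\kappa)$ be the set of populations that satisfy Assumptions \ref{as:na} and \ref{as:conf} with $I\le\kappa$. In this section the infimum in each minimax risk is over all rules that know the entire distribution of the observed data. The lower bounds therefore apply at every sample size. Their proofs use only outcomes in $[0,M]$ and $U=Y^\infty$.

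\subsection{Optimality of the rate and of the weights}

\begin{prop}\label{prop:minimax}
Let $\kappa\ge1$ and let $w$ be any probability distribution on the lags.
\begin{enumerate}
\item[(a)] We have
\[
\inf_{\check\tau}\sup_{\mathcal P(\kappa)}\sum_{t\ge e}w_{e,t}(\check\tau_{e,t}-\tau_{e,t})^2\ge\frac{M^2}{16}\min\{1,\kappa/H\}.
\]
For $w=q^+$, the left side is at most $800M^2\min\{1,\kappa/H\}$.
\item[(b)] We have
\[
\inf_{\check\theta}\sup_{\mathcal P(\kappa)}\Bigl|\check\theta-\sum_{t\ge e}w_{e,t}\tau_{e,t}\Bigr|\ge M\min\{1/2,\kappa/H\},
\]
even if all the effects $\tau_{e,t}$ on the lags are known to be equal. For $w=q^+$, the left side is $(1+o(1))M\kappa/H$ as $\kappa\to\infty$ with $\kappa\le H/2$.
\end{enumerate}
\end{prop}

No weighting of cohorts and horizons improves on the rate of the harmonic weights. For the average effect, assuming homogeneity does not even improve the leading constant. The populations used for part (a) have flat leads, so the rate in Proposition \ref{prop:reflect}(a) is also sharp.

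The lower bounds matter in panels of ordinary length. With equal shares, $T=30$ and $\kappa=1$, every estimator of an average effect has worst-case error at least $0.29M$. Our upper bounds are uninformative at that length, and we have not optimized their constants. They are best read as identification results for designs with many dates.

\subsection{Which horizons can be recovered}

Take equal shares and any horizon weights $a_0\ge a_1\ge\dots\ge a_{T-1}\ge0$ that sum to one. \emph{Octave} $j\ge0$ is the set of horizons with $2^j\le\ell+1<2^{j+1}$. Let $\Phi$ be the total weight of the $\lceil\kappa\rceil$ heaviest octaves, or of all octaves if there are fewer.

\begin{prop}\label{prop:octave}
For $\kappa\ge1$,
\[
\frac{M^2\Phi}{800}\le\inf_{\check\tau}\sup_{\mathcal P(\kappa)}\sum_{\ell=0}^{T-1}\frac{a_\ell}{T-\ell}\sum_{e=1}^{T-\ell}(\check\tau_{e,e+\ell}-\tau_{e,e+\ell})^2\le CM^2\Phi .
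\]
The estimator $\hat\tau$ attains the upper bound for all $a$ and $\kappa$ simultaneously. For fixed $\kappa$ and $T\to\infty$, the minimax error for $\sum_\ell a_\ell\nu_\ell$ tends to zero if and only if $\max_\ell(\ell+1)a_\ell\to0$.
\end{prop}

The condition holds for hyperbolic discounting, $a_\ell\propto1/(\ell+1)$. It fails for the effect on impact, for a flat average over the first horizons, for geometric discounting, and for the overall average effect on the treated. Those parameters require additional assumptions, however long the panel is.

\section{Conclusions}\label{sec:concl}

Variation in treatment timing is what makes two-way fixed effects coefficients hard to interpret. We have shown that it is also a source of identification. If a bounded confounder explains a vanishing share of the growing entropy of adoption dates, the leads reveal the distribution of the biases of the lags. Almost all cohort-specific effects can then be recovered, in the harmonic weighting. If the share does not vanish, no method recovers them uniformly under any weighting.

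For applied work, the number of distinct adoption dates matters separately from the number of units. Flat leads are better evidence about effects that persist over many time scales than about the effect at any one horizon. Extending the analysis of mean effects to unbounded confounders, such as random walks, remains open.

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abadie, A., A. Diamond and J. Hainmueller (2010). Synthetic control methods for comparative case studies. \emph{JASA} 105.

Abbring, J. and G. van den Berg (2003). The nonparametric identification of treatment effects in duration models. \emph{Econometrica} 71.

Alexopoulos, A. (2026). Bias-robust causal inference for panel data. arXiv:2608.09837.

Armstrong, T., M. Weidner and A. Zeleneev (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

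Athey, S. and G. Imbens (2025). Identification of average treatment effects in nonparametric panel models. arXiv:2503.19873.

Beskos, A., O. Papaspiliopoulos, G. Roberts and P. Fearnhead (2006). Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. \emph{JRSS B} 68.

Braverman, M. and O. Weinstein (2016). A discrepancy lower bound for information complexity. \emph{Algorithmica} 76.

Breunig, C. (2026). Unconfoundedness as an information constraint. arXiv:2611.03550.

Callaway, B. and P. Sant'Anna (2021). Difference-in-differences with multiple time periods. \emph{J. Econometrics} 225.

Chatterjee, S. and P. Diaconis (2018). The sample size required in importance sampling. \emph{Ann. Appl. Probab.} 28.

Chen, J. (2023). Synthetic control as online linear regression. \emph{Econometrica} 91.

Chernozhukov, V., K. W\"uthrich and Y. Zhu (2021). An exact and robust conformal inference method for counterfactual and synthetic controls. \emph{JASA} 116.

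de Chaisemartin, C. (2026). Using pre-trends for inference in difference-in-differences. arXiv:2607.21312.

Drucker, A. (2013). High-confidence predictions under adversarial uncertainty. \emph{ACM Trans. Comput. Theory} 5.

Ghanem, D., P. Sant'Anna and K. W\"uthrich (2022). Selection and parallel trends. arXiv:2203.09001.

Hainmueller, J. (2012). Entropy balancing for causal effects. \emph{Political Analysis} 20.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Jin, Y., Z. Ren and Z. Zhou (2022). Sensitivity analysis under the $f$-sensitivity models. arXiv:2203.04373.

Krivine, J.-L. and B. Maurey (1981). Espaces de Banach stables. \emph{Israel J. Math.} 39.

Kwapie\'n, S. and A. Pe{\l}czy\'nski (1970). The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34.

Li, Y., K. Propert and P. Rosenbaum (2001). Balanced risk set matching. \emph{JASA} 96.

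Manski, C. and J. Pepper (2018). How do right-to-carry laws affect crime rates? \emph{Rev. Econ. Stat.} 100.

Pisier, G. (2012). Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.} 49.

Polyanskiy, Y. and Y. Wu (2025). \emph{Information Theory: From Coding to Learning}. Cambridge University Press.

Qiao, M. and G. Valiant (2019). A theory of selective prediction. \emph{COLT}.

Rambachan, A. and J. Roth (2023). A more credible approach to parallel trends. \emph{Rev. Econ. Stud.} 90.

Robins, J. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Math. Modelling} 7.

Russo, D. and J. Zou (2016). Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}.

Shields, A. (1983). An analogue of a Hardy--Littlewood--Fej\'er inequality for upper triangular trace class operators. \emph{Math. Z.} 182.

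Srinivasan, S. and A. Yehudayoff (2023). The discrepancy of greater-than. arXiv:2309.08703.

Sun, L. and S. Abraham (2021). Estimating dynamic treatment effects in event studies with heterogeneous treatment effects. \emph{J. Econometrics} 225.

Wang, J., P. Sant'Anna, V. Chernozhukov and C. Cinelli (2026). Omitted variable bias in difference-in-differences designs. arXiv:2609.19386.

Zhang, W. (2026). Causal inference under dynamic selection and latent heterogeneity. arXiv:2609.17170.

Zygmund, A. (1959). \emph{Trigonometric Series}, 2nd ed. Cambridge University Press.
\par}

\appendix

\section{Notation and properties of the weights}

We use four standard facts about information (Polyanskiy and Wu, 2025).
\begin{enumerate}
\item[(F1)] Passing $W$ through a channel that does not depend on $E$ cannot increase $I(E;W)$.
\item[(F2)] If $W_1,\dots,W_n$ are independent given $E$, then $I(E;W_1,\dots,W_n)\le\sum_jI(E;W_j)$.
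\item[(F3)] $I(E;W)=\min_Q\sum_ep_e\KL(P_{W\mid E=e}\|Q)=\min_P\E\,\KL(P_{E\mid W}\|P)$, with the minima attained at the marginal laws.
\item[(F4)] $\E_Pf\le\KL(P\|Q)+\log\E_Q\exp f$ for bounded $f$ (the Donsker--Varadhan inequality).
\end{enumerate}

\begin{lem}\label{lem:w}
\begin{enumerate}
\item[(a)] $k_{e,t}\ge0$ for $t\ge e$ and $k_{e,t}\le0$ for $t<e$. Moreover $\sum_{t\ge e}k_{e,t}=-\sum_{t<e}k_{e,t}=1+\log(2/p_e)$.
\item[(b)] $H\le\Lambda\le H+1+\log2$.
\item[(c)] With equal shares, $k_{e,e+\ell}\ge1/(\ell+1)$ for $\ell\ge0$. For each integer $L\ge1$, both $q^+$ and $q^-$ give the cells with $-L\le t-e<L$ weight at most $(1+\log2L)/\Lambda+L/T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $J_e=[u_0,u_1]$. The function $x\mapsto-\int_{J_e}\log|u-x|\,du$ is nonnegative on $[0,1]$ and has derivative $\log|u_1-x|-\log|u_0-x|$. It therefore increases up to $c_e$ and decreases afterwards, which gives the signs. Both sums telescope to $g_{e,e}=1+\log(2/p_e)$.

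(b) We have $\Lambda-H=(1-p_\infty)(1+\log2)-p_\infty\log(1/p_\infty)$ and $0\le p_\infty\log(1/p_\infty)\le1-p_\infty$.

(c) Let $\bar g(\ell)=\int_{-1/2}^{1/2}\log\{(T+1)/|\ell-v|\}\,dv$. Then $g_{e,s}=\bar g(s-e)$ for $1\le s\le T$, and $g_{e,T+1}=0\le\bar g(T+1-e)$. Hence
\[
k_{e,e+\ell}\ge\int_{-1/2}^{1/2}\log\frac{\ell+1-v}{|\ell-v|}\,dv .
\]
For $\ell=0$ this is at least $-\log2+(1+\log2)=1$. For $\ell\ge1$ the integrand is at least $1/(\ell+1-v)$, and Jensen's inequality gives $1/(\ell+1)$.

On either side of adoption, and for all but at most $L$ cohorts, the $L$ nearest values of $|k_{e,t}|$ sum to $\bar g(0)-\bar g(L)\le1+\log2L$. Each remaining cohort has total weight $1/T$.
\end{proof}

For $y\in\mathbb R^{T+1}$, define $h_y(e)=\sum_tk_{e,t}y_t$ and $h_y(\infty)=0$. By Lemma \ref{lem:w}(a), adding a constant to $y$ does not change $h_y$, and every array $A$ satisfies
\begin{equation}\label{eq:diff}
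\Lambda\bigl(\langle A\rangle_+-\langle A\rangle_-\bigr)=\sum_{e\le T}p_e\sum_tk_{e,t}A_{e,t}.
\end{equation}

\begin{lem}\label{lem:info}
Suppose $I(E;W)\le\kappa$ and all coordinates of the path $y(W)$ lie in an interval of length $R$. Then
\[
\E|h_{y(W)}(E)|\le R\min\bigl\{\tfrac32(\kappa+3),\ \kappa+\log(\kappa+2)+6\bigr\}.
\]
\end{lem}

\begin{proof}
After shifting and rescaling, $R=1$ and $|y_t|\le1/2$. We first show that for every such fixed $y$ and every $\gamma\in(0,1)$,
\begin{equation}\label{eq:exp}
\sum_ep_e\exp(\gamma|h_y(e)|)\le\frac8{\cos(\pi\gamma/2)}.
\end{equation}
Let $d_s=y_s-y_{s-1}$. Summation by parts gives $h_y(e)=\sum_{s=1}^Tg_{e,s}d_s$. This is the average over $J_e$ of $f(u)=-\sum_sd_s\log|u-c_s|$. On the upper half-plane define the analytic function
\[
F(z)=\mathrm i\pi y_T-\sum_{s=1}^Td_s\operatorname{Log}(z-c_s).
\]
Its real part has boundary values $f$, except at the points $c_s$. Let $\vartheta_s=\arg(z-c_s)$, $\vartheta_0=0$ and $\vartheta_{T+1}=\pi$. These angles are nondecreasing in $s$, so
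\[
\operatorname{Im}F(z)=\sum_{t=0}^T(\vartheta_{t+1}-\vartheta_t)y_t\in[-\pi/2,\pi/2].
\]
Hence
\[
v=\operatorname{Re}\{\exp(\gamma F)+\exp(-\gamma F)\}=2\cosh(\gamma\operatorname{Re}F)\cos(\gamma\operatorname{Im}F)
\]
is positive and harmonic, with boundary values at least $\cos(\pi\gamma/2)\exp(\gamma|f|)$. A positive harmonic function dominates the Poisson integral of its boundary values.

We apply this at $z_0=(1+\mathrm i\sqrt3)/2$. For $u\in[0,1]$ we have $\sqrt3/2\le|z_0-u|\le1$, so the Poisson kernel is at least $\sqrt3/(2\pi)$ there. The sequence $-\log|z_0-c_s|$ is unimodal with values in $[0,\log(2/\sqrt3)]$. Summation by parts therefore gives $|\operatorname{Re}F(z_0)|\le\log(2/\sqrt3)$, and so $v(z_0)\le7/(2\sqrt3)$. It follows that
\[
\int_0^1\exp(\gamma|f(u)|)\,du\le\frac{7\pi}{3\cos(\pi\gamma/2)}.
\]
Apply Jensen's inequality on each $J_e$, and use $1\le\exp(\gamma|f|)$ on the remaining interval of length $p_\infty$. Since $7\pi/3<8$, this proves (\ref{eq:exp}).

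Now apply (F4) for each value of $W$, with $P=P_{E\mid W}$ and $Q=(p_e)$, and take expectations:
\[
\gamma\,\E|h_{y(W)}(E)|\le\kappa+\log\frac8{\cos(\pi\gamma/2)}.
\]
The choice $\gamma=2/3$ gives the first bound, because $\log16<3$. For the second, take $\gamma=(\kappa+1)/(\kappa+2)$ and use $\cos(\pi\gamma/2)\ge1-\gamma$. The result is at most
\[
\Bigl(1+\frac1{\kappa+1}\Bigr)\bigl\{\kappa+\log(8(\kappa+2))\bigr\}\le\kappa+\log(\kappa+2)+1+\log8+\log16,
\]
and $1+\log8+\log16<6$.
\end{proof}

\begin{lem}\label{lem:array}
Let $A_{e,t}=b_e+Z_{e,t}$, where $Z_{e,t}=\E[z_t(W)\mid E=e]$, $|z_t|\le R$ and $I(E;W)\le\kappa$.
\begin{enumerate}
\item[(a)] If $|b_e|\le R$ for all $e$, then $\bigl|\,\|A\|_+^2-\|A\|_-^2\,\bigr|\le12R^2(\kappa+3)/\Lambda$.
\item[(b)] For all real $b_e$ and $\xi$,
\[
\bigl|\langle\exp(\mathrm i\xi A)\rangle_+-\langle\exp(\mathrm i\xi A)\rangle_-\bigr|\le14\,(R|\xi|+R^2\xi^2)(\kappa+3)/\Lambda .
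\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $W_1,W_2,\dots$ be copies of $W$ that are independent given $E$. By (F2), the first $n$ copies carry information at most $n\kappa$.

(a) Insert $A^2=b_e^2+2b_eZ+Z^2$ in the right side of (\ref{eq:diff}). The first term contributes zero. By Lemma \ref{lem:info}, the second contributes at most $2R\cdot2R\cdot\frac32(\kappa+3)$ in absolute value. For the third,
\[
Z_{e,t}^2=\E[z_t(W_1)z_t(W_2)\mid E=e],
\]
so it contributes at most $2R^2\cdot\frac32(2\kappa+3)$. The total is at most $12R^2(\kappa+3)$.

(b) The factor $\exp(\mathrm i\xi b_e)$ has modulus one and does not depend on $t$. By (\ref{eq:diff}) it suffices to bound
\[
D=\sum_{e\le T}p_e\Bigl|\sum_tk_{e,t}\exp(\mathrm i\xi Z_{e,t})\Bigr|.
\]
We use the Poisson estimator of an exponential (see Beskos et al., 2006). Let $x=R|\xi|$, which we may assume is positive. Put $\eta=x+x^2$ and $\Pi_{n,t}=\prod_{j=1}^n\{1+\mathrm i\xi z_t(W_j)/\eta\}$. Then
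\[
\exp(\mathrm i\xi Z_{e,t})=\sum_{n\ge0}\frac{\exp(-\eta)\eta^n}{n!}\,\E[\Pi_{n,t}\mid E=e].
\]
We have $|\Pi_{n,t}|\le r^n$ with $r=(1+x^2/\eta^2)^{1/2}$. Here $r\le\sqrt2$ and $\eta(r-1)\le x^2/(2\eta)\le1/2$.

The term $n=0$ is constant in $t$ and contributes zero. For $n\ge1$, Lemma \ref{lem:info} applied to the real and imaginary parts of $\Pi_{n,t}$ gives a contribution of at most $2\cdot2r^n\cdot\frac32(n\kappa+3)\le6nr^n(\kappa+3)$. Averaging with the Poisson weights,
\[
D\le6(\kappa+3)\,\eta r\exp\{\eta(r-1)\}\le6\sqrt2\exp(1/2)\,\eta(\kappa+3)\le14\eta(\kappa+3).\qedhere
\]
\end{proof}

\subsection{Verification of the examples}\label{app:examples}

For bounded hidden bias, let $\eta=\eta_t(u)$ be the hazard given $U=u$ and let $\bar\eta=\bar\eta_t$ be the reference hazard. The bound on the odds gives $(1-\eta)/(1-\bar\eta)\le1-\eta+\Gamma\eta$. The divergence between the two Bernoulli laws is thus
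\[
\eta\log\frac{\eta(1-\bar\eta)}{\bar\eta(1-\eta)}+\log\frac{1-\eta}{1-\bar\eta}\le\eta(\log\Gamma+\Gamma-1).
\]
Let $P$ be the law of a date with hazards $\bar\eta_t$. Since $\sum_t\Pr\{E\ge t\mid u\}\eta_t(u)\le1$, the chain rule gives $\KL(P_{E\mid u}\|P)\le\log\Gamma+\Gamma-1$. Now use (F3).

For latent groups, $I$ is at most the entropy of $U$.

For factor models, the real Grothendieck inequality holds with a constant below $2$ (Pisier, 2012). Equivalently, half of any matrix of inner products of vectors in the unit ball is a convex combination of rank-one sign matrices. Thus $\varphi_e'f_t=2L\,\E[\xi_e\zeta_t]$ for some random sign vectors $(\xi,\zeta)$, which we take to be independent of $E$. Set $U=(\xi,\zeta,\xi_E)$ and $m_t(U)=2L(1+\xi_E\zeta_t)$. Then $I\le\log2$.

\section{Proofs of the reflection results}

Write $\mu_{e,t}=\E[m_t(U)\mid E=e]$. Under Assumption \ref{as:conf},
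\begin{equation}\label{eq:rep}
B_{e,t}=b_e+\E[m_t(U)-\mu_{\infty,t}\mid E=e],\qquad b_e=\mu_{\infty,e-1}-\mu_{e,e-1}.
\end{equation}
So $B$ satisfies the hypotheses of Lemma \ref{lem:array} with $R=M$ and $\kappa=I$.

\subsection*{Proof of Proposition \ref{prop:reflect}}

The array $B$ equals $\delta$ on the leads and $\delta-\tau$ on the lags. Part (a) is therefore Lemma \ref{lem:array}(a).

For part (b), we may take $S$ to be bounded, because $B$ is bounded. Fix a smooth probability density $\psi$ supported in $[-1/2,1/2]$. Let $\phi$ be the convolution of $\one_{S^{\varepsilon/2}}$ with $\psi(\cdot/\varepsilon)/\varepsilon$. Then $\one_S\le\phi\le\one_{S^\varepsilon}$, and the Fourier transform satisfies $|\widehat\phi(\xi)|\le2|\widehat\psi(\varepsilon\xi)|/|\xi|$. Fourier inversion and Lemma \ref{lem:array}(b) give
\[
|\langle\phi(B)\rangle_+-\langle\phi(B)\rangle_-|\le\frac{14\rho}\pi\int(M+M^2|\xi|)\,|\widehat\psi(\varepsilon\xi)|\,d\xi\le\frac{CM^2\rho}{\varepsilon^2}.
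\]
Both inequalities follow.\qed

\subsection*{Proof of Proposition \ref{prop:cover}}

Let $\zeta=\hat\delta-\delta$. Proposition \ref{prop:reflect}(b) holds for all intervals simultaneously, so we may apply it to intervals that depend on $\hat r$. For every sample,
\begin{align*}
q^+\{|\hat\delta-\tau|\le\hat r+3\varepsilon\}&\ge q^+\{|B|\le\hat r+2\varepsilon\}-q^+\{|\zeta|>\varepsilon\}\\
&\ge q^-\{|B|\le\hat r+\varepsilon\}-CM^2\rho/\varepsilon^2-q^+\{|\zeta|>\varepsilon\}\\
&\ge\beta-q^-\{|\zeta|>\varepsilon\}-CM^2\rho/\varepsilon^2-q^+\{|\zeta|>\varepsilon\}.
\end{align*}
By Markov's inequality, the two terms in $\zeta$ have total expectation at most $V/\varepsilon^2$. The same three steps bound $q^+\{|\hat\delta-\tau|<\hat r-3\varepsilon\}$ from above by $q^-\{|\hat\delta|<\hat r\}$ plus the same error terms. Finally $q^-\{|\hat\delta|<\hat r\}\le\beta$ by the definition of $\hat r$.\qed

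\section{Proofs of the estimation results}

\subsection*{Proof of Proposition \ref{prop:avg}}

With or without Assumption \ref{as:na}, $\delta_{e,t}=\tau_{e,t}-\tau_{e,e-1}+B_{e,t}$. Terms that depend only on $e$ cancel in (\ref{eq:diff}). By (\ref{eq:rep}),
\[
\langle\delta\rangle_+-\langle\delta\rangle_-=\langle\tau\rangle_+-\langle\tau\rangle_-+\frac{\E\,h_{m(U)}(E)-\E\,h_{\mu_\infty}(E)}\Lambda,
\]
where $\mu_\infty=(\mu_{\infty,t})_t$ is a fixed path. Lemma \ref{lem:info} bounds the first expectation in absolute value by $M\{I+\log(I+2)+6\}$. With $\kappa=0$, it bounds the second by $4.5M$. The sampling error is at most $\E\|\hat\delta-\delta\|_++\E\|\hat\delta-\delta\|_-\le\sqrt{2V}$. Under Assumption \ref{as:na}, $\langle\tau\rangle_-=0$.\qed

\subsection*{Proof of Proposition \ref{prop:surface}}

A minimizer exists because the objective is continuous on a compact set. Given $U$, round each $m_t(U)$ at random to $0$ or $M$, preserving its mean. This defines a candidate $\pi_0$ with $B^{\pi_0}=B$, and $I(\pi_0)\le I$ by (F1). Let $\zeta=\hat\delta-\delta$. Comparing $\hat\pi$ with $\pi_0$ gives
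\begin{equation}\label{eq:basic}
\|\hat\delta-B^{\hat\pi}\|_-^2+M^2I(\hat\pi)/\Lambda\le\|\zeta\|_-^2+M^2I/\Lambda .
\end{equation}

Fix the sample. Both $B^{\hat\pi}$ and $B$ have the form (\ref{eq:rep}). Draw their two confounders independently given $E$. By (F2), the difference $B^{\hat\pi}-B$ satisfies Lemma \ref{lem:array}(a) with $R=2M$ and $\kappa=I(\hat\pi)+I$. Therefore
\begin{align*}
\|B^{\hat\pi}-B\|_+^2&\le2\|\hat\delta-B^{\hat\pi}\|_-^2+2\|\zeta\|_-^2+48M^2\{I(\hat\pi)+I+3\}/\Lambda\\
&\le50\|\zeta\|_-^2+96M^2\rho,
\end{align*}
where the second line uses (\ref{eq:basic}). On the lags, $\hat\tau-\tau=\zeta-(B^{\hat\pi}-B)$. Hence $\|\hat\tau-\tau\|_+^2\le2\|\zeta\|_+^2+100\|\zeta\|_-^2+192M^2\rho$. Take expectations.\qed

\subsection*{Proof of Proposition \ref{prop:g}}

Write $y_{<s}=(y_0,\dots,y_{s-1})$, and let $\eta_s(y_{<s})=\Pr\{E=s\mid E\ge s,Y_{<s}=y_{<s}\}$ be the observed hazard. Factor the law of the pre-adoption data sequentially and append the simulated outcomes. The joint law of $(Y^*,E)$ is
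\[
\prod_{s=0}^TG_s(dy_s\mid y_{<s})\cdot\eta_e(y_{<e})\prod_{1\le s<e,\ s\le T}\{1-\eta_s(y_{<s})\},
\]
with $\eta_\infty=1$. Thus, given the whole path $Y^*$, the date $E$ has hazards $\eta_s(Y^*_{<s})$.

Let $D_s=\one\{E\le s\}$, and write $\mathcal H(\cdot\mid\cdot)$ for conditional entropy. On $\{E\ge s\}$ we have $Y^*_{<s}=Y^\infty_{<s}$, and on its complement $D_s=1$. By the chain rule,
\begin{align*}
\mathcal H(E\mid Y^*)&=\sum_{s=1}^T\mathcal H(D_s\mid D_{<s},Y^\infty_{<s})\\
&\ge\sum_{s=1}^T\mathcal H(D_s\mid D_{<s},Y^\infty)=\mathcal H(E\mid Y^\infty).
\end{align*}
Hence $I(E;Y^*)\le I(E;Y^\infty)$.

Let $W$ consist of copies of $Y^*$ and $Y^\infty$ drawn independently given $E$. Lemma \ref{lem:array}(a) applies to $A$ with $b_e=0$, $R=M$ and $\kappa=2I(E;Y^\infty)$. Since $A=0$ on the leads, the claim follows.\qed

\subsection*{Proof of Proposition \ref{prop:sc}}

Assume $K<\infty$. Here $\mu_{e,t}=\E[Y_t^\infty\mid E=e]$, and $I\le K$ by (F3). For donor weights $\omega=(\omega_{e,j})$, write
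\[
\mu^\omega_{e,t}=\sum_j\omega_{e,j}Y_{j,t},\qquad K(\omega)=\sum_{e\le T}p_e\sum_j\omega_{e,j}\log(n\omega_{e,j}),
\]
and let $\mathcal L(\omega)=\|\mu^\omega-\bar Y\|_-^2+M^2K(\omega)/\Lambda$. By (\ref{eq:sc}), $\hat\omega$ minimizes $\mathcal L$.

\emph{Step 1: reduction to any comparison weights.} Fix the sample. Draw a donor index from $\hat\omega_E$, and draw it uniformly if $E=\infty$. By (F3) this index carries information at most $K(\hat\omega)$. Draw $U$ independently of it given $E$. Lemma \ref{lem:array}(a) with $R=M$ and $b_e=0$ gives, for any $\omega$,
\begin{align}
\|\mu^{\hat\omega}-\mu\|_+^2&\le\|\mu^{\hat\omega}-\mu\|_-^2+12M^2\{K(\hat\omega)+K+3\}/\Lambda\notag\\
&\le2\|\bar Y-\mu\|_-^2+12\mathcal L(\omega)+12M^2(K+3)/\Lambda.\label{eq:sc1}
\end{align}

\emph{Step 2: the comparison weights.} We use truncated importance weights, as in Chatterjee and Diaconis (2018). Fix $e$, and let $r=dQ_e/dQ_\infty$ and $K_e=\KL(Q_e\|Q_\infty)$. Set
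\[
v_j=\frac{r(U_j)\one\{r(U_j)\le\sqrt n\}}n,\qquad S=\sum_jv_j,\qquad\omega_{e,j}=\frac{v_j}{\max\{S,1\}}+\frac{(1-S)_+}n .
\]
These weights sum to one, and $\sum_j|\omega_{e,j}-v_j|=|S-1|$.

Since $x\log(1/x)\le1$, we have $\E_{Q_e}(\log r)_+\le K_e+1$. By Markov's inequality, $\eta=Q_e\{r>\sqrt n\}\le2(K_e+1)/\log n$. The sum $S$ has mean $1-\eta$ and variance at most $n^{-1/2}$. The sum $\sum_jv_jY_{j,t}$ has mean within $M\eta$ of $\mu_{e,t}$ and variance at most $M^2n^{-1/2}$. Hence
\begin{equation}\label{eq:sc2}
\E(\mu^\omega_{e,t}-\mu_{e,t})^2\le4M^2(\eta^2+n^{-1/2})\le4M^2(2K_e+3)/\log n .
\end{equation}
Also $\omega_{e,j}\le v_j+1/n$, so
\[
\E\sum_j\omega_{e,j}\log(n\omega_{e,j})\le\E_{Q_e}\log(1+r)+\E_{Q_\infty}\log(1+r)\le K_e+3 .
\]
Thus $\E K(\omega)\le K+3$.

\emph{Step 3: collecting terms.} Since $p_e\ge1/N$, cohort $e$ has weight at most $p_e(1+\log2N)/\Lambda$ under $q^\pm$. Our condition on $n$ gives $1+\log2N\le5\log n$. So (\ref{eq:sc2}) yields $\E\|\mu^\omega-\mu\|_-^2\le20M^2(2K+3)/\Lambda$. Because $\mathrm{Var}(\bar Y_{e,t})\le M^2/(Np_e)$, we also have
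\[
\E\|\bar Y-\E\bar Y\|_\pm^2\le M^2T(1+\log2N)/(N\Lambda).
\]
On the leads $\E\bar Y=\mu$, so these bounds control the expectation of every term in (\ref{eq:sc1}). On the lags $\tilde\tau-\tau=(\bar Y-\E\bar Y)-(\mu^{\hat\omega}-\mu)$, which completes the proof.\qed

\section{Proofs of the minimax results}

Each lower bound uses two populations with the same distribution of observed data. Any rule returns the same answer in both. If a parameter differs between them by $d$, the rule's absolute errors average at least $d/2$ and its squared errors average at least $d^2/4$.

\subsection*{Proof of Proposition \ref{prop:minimax}}

(a) Give each nonempty cohort $e\le T$ the cost $p_e\log(1/p_e)$ and the value $\sum_tw_{e,t}$. Each cost is positive and at most $3/8$. The costs sum to at most $H$, and the values sum to one. Order the cohorts by decreasing ratio of value to cost. Let $S$ be the longest initial segment with total cost at most $\kappa-3/8$. Either $S$ contains all these cohorts, or its cost exceeds $\kappa-3/4\ge\kappa/4$. In both cases its value is at least $\frac14\min\{1,\kappa/H\}$.

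Let all observed outcomes be zero. In the first population $Y^\infty=0$. In the second, $Y_t^\infty=M\one\{E\in S,\ t\ge E\}$. There $I(E;Y^\infty)$ is the entropy of $Y^\infty$. This is at most the cost of $S$ plus $3/8$, and hence at most $\kappa$. The effects differ by $M$ on every lag of every cohort in $S$, which gives the lower bound.

For the upper bound, use Proposition \ref{prop:surface} with $V=0$ and $\rho\le4\kappa/H$. In addition, $|\hat\tau-\tau|=|B^{\hat\pi}-B|\le4M$ in every cell.

(b) Let $b=\min\{1/2,\kappa/H\}$. Let $X$ be uniform on $\{0,M\}$ and let $S$ be Bernoulli with mean $2b$, with $X$, $S$ and $E$ independent. In both populations $Y_t=X$ for all $t$. Untreated outcomes also equal $X$, with the following exceptions.
\begin{itemize}
\item In the first population, $Y_t^\infty=M$ when $X=0$, $S=1$ and $t\ge E$.
\item In the second population, $Y_t^\infty=0$ when $X=M$, $S=1$ and $t\ge E$.
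\end{itemize}
In each, $I(E;Y^\infty)\le I(E;Y^\infty\mid X,S)=bH\le\kappa$. All effects on the lags equal $-bM$ in the first population and $bM$ in the second. This gives the lower bound. Proposition \ref{prop:avg} and $\Lambda\ge H$ give the matching upper bound.\qed

\subsection*{Proof of Proposition \ref{prop:octave}}

Let $\bar a_j$ be the weight of octave $j$, and let $\mathcal O$ be the set of octaves counted in $\Phi$. For $\ell$ in octave $j\ge1$, monotonicity gives $a_\ell\le\bar a_{j-1}/2^{j-1}$. Hence
\begin{equation}\label{eq:mono}
(\ell+1)a_\ell\le4\bar a_{j-1}\qquad\text{and}\qquad\bar a_j\le2\bar a_{j-1}.
\end{equation}

\emph{Upper bound.} Let $r_\ell$ be the average across cohorts of the squared population error of $\hat\tau$ at horizon $\ell$. Then $r_\ell\le16M^2$. Proposition \ref{prop:surface} and Lemma \ref{lem:w}(c) give
\begin{equation}\label{eq:budget}
\sum_{0\le\ell\le(T-1)/2}\frac{r_\ell}{\ell+1}\le2\Lambda\|\hat\tau-\tau\|_+^2\le1600M^2\kappa .
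\end{equation}
Set aside three groups of horizons:
\begin{itemize}
\item octave $0$, which has weight at most $\Phi$;
\item the octaves $j$ with $j-1\in\mathcal O$, which have total weight at most $2\Phi$ by (\ref{eq:mono});
\item the horizons $\ell>(T-1)/2$, which meet at most two octaves and so have weight at most $2\Phi$.
\end{itemize}
Together they contribute at most $80M^2\Phi$. Any other horizon lies in an octave $j\ge1$ with $j-1\notin\mathcal O$, so $\bar a_{j-1}\le\Phi/\kappa$. By (\ref{eq:mono}) and (\ref{eq:budget}), these horizons contribute at most $6400M^2\Phi$.

\emph{Lower bound: construction.} Let $\mathcal O'$ consist of either the even or the odd members of $\mathcal O$, chosen to have weight at least $\Phi/2$. Let $n=|\mathcal O'|\le2\kappa$. Draw a shift $\sigma$ uniformly from $\{0,\dots,2^{\max\mathcal O'+2}-1\}$. For $j\in\mathcal O'$, say that period $t$ lies in the level-$j$ block $\lfloor(t+\sigma)/2^{j+2}\rfloor$ and has digit
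\[
d_j(t)=\lfloor(t+\sigma)/2^j\rfloor\bmod4 .
\]
Give each block at each level an independent uniform label, consisting of a threshold in $\{0,1,2,3\}$ and a value in $\{0,M\}$. Call level $j$ \emph{active} at $t$ if $d_j(t)$ exceeds the threshold of the level-$j$ block containing $t$. Let $y_t$ be the value of that block at the highest active level, and let $y_t=0$ if no level is active. Let $P_0$ be the law of the path $y$.

For a period $x$ and $c\in\{0,M\}$, define $P_{x,c}$ in the same way, except that for each $j\in\mathcal O'$ the level-$j$ block containing $x$ has the label $(d_j(x),c)$. Given $\sigma$, this conditions the labels on an event of probability $8^{-n}$. Hence $\KL(P_{x,c}\|P_0)\le n\log8$.

Let $x=\min\{E-1,T\}$ be the last untreated period. In population $c$, draw $Y^\infty$ given $E$ from $\frac15P_{x,c}+\frac45P_0$. Set $Y_t=Y_t^\infty$ for $t\le x$ and $Y_t=0$ for $t>x$. By (F3) and convexity of the divergence, $I(E;Y^\infty)\le(n\log8)/5\le\kappa$.

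\emph{Lower bound: comparison.} Couple $P_{x,0}$ and $P_{x,M}$ by using the same shift and the same remaining labels. The active levels then coincide, so $y_t$ is at least as large under $c=M$ as under $c=0$. If $t\le x$ lies in the same level-$j$ block as $x$, then $d_j(t)\le d_j(x)$ and that level is inactive. Thus $(y_t)_{t\le x}$ does not depend on $c$, and the two populations have the same observed law.

Now suppose $2^j\le t-x<2^{j+1}$ with $j\in\mathcal O'$. With probability $1-(t-x)/2^{j+2}>1/2$, the periods $t$ and $x$ share a level-$j$ block. In that event $d_j(t)>d_j(x)$, so level $j$ is active. Every higher level in $\mathcal O'$ is at least $j+2$. At such a level $t$ and $x$ have the same block and the same digit, so it is inactive. Therefore $y_t=c$.

Since $t-x=\ell+1$, the effects in the two populations differ by at least $M/10$ at every cell whose horizon lies in an octave of $\mathcal O'$. The minimax risk is thus at least $(M/20)^2\Phi/2=M^2\Phi/800$.

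\emph{The average.} The differences between the two populations have the same sign in every cell. So the minimax absolute error for $\sum_\ell a_\ell\nu_\ell$ is at least $M\Phi/40$. By the upper bound and the Cauchy--Schwarz inequality, it is at most $CM\sqrt\Phi$. For fixed $\kappa$, $\Phi\to0$ if and only if $\max_j\bar a_j\to0$. By (\ref{eq:mono}), $\bar a_0=a_0$ and $\bar a_j\le2^ja_{2^j-1}$, this is equivalent to $\max_\ell(\ell+1)a_\ell\to0$.\qed

\end{document}
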